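\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\zs}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\II}{{\sf I}}
\newcommand{\Sn}{{\mathfrak S}}
\newcommand{\tr}{{\sf T}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Counting inversions on a checkerboard]{The expected number of inversions\\
after $n$ adjacent transpositions:\\ a checkerboard proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Bousquet-M\'elou's formula for the
expected number of inversions in a product of $n$ random adjacent
transpositions of $\Sn_{m+1}$. Following Eriksson \emph{et al.}, we unfold the
triangular array of inversion probabilities, and we place the result on a
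checkerboard. The initial state is then a matrix of rank two, and the formula
follows from its expansion in a basis of sines.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m\ge1$, and write a permutation $\pi\in\Sn_{m+1}$ of $\{0,1,\ldots,m\}$ as
the word $\pi_0\pi_1\cdots\pi_m$, where $\pi_a=\pi(a)$. An \emph{inversion} of
$\pi$ is a pair $a<b$ such that $\pi_a>\pi_b$. For $0\le i<m$, let $\tau_i$ be
the transposition of $i$ and $i+1$. Starting from the identity $\pi^{(0)}$, we
set $\pi^{(n+1)}=\pi^{(n)}\tau_i$, where the index $i$ is uniform and
independent of the past. Each step thus swaps two neighbouring letters. With
$m=3$, one possible trajectory is
$$
0123\ \xrightarrow{\ \tau_2\ }\ 0132\ \xrightarrow{\ \tau_1\ }\ 0312\
\xrightarrow{\ \tau_1\ }\ 0132,
$$
along which the number of inversions takes the values $0,1,2,1$. We are
interested in the expected number $\II_{m,n}$ of inversions of $\pi^{(n)}$.

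Eriksson, Eriksson and Sj\"ostrand~\cite{ees} introduced this quantity in
connection with genome rearrangements. They translated the problem into a
discrete heat equation on a triangle, and obtained bounds on $\II_{m,n}$.
Eriksen~\cite{eriksen} then found an exact expression, in the form of a
multiple binomial sum. Berestycki and Durrett~\cite{bd} studied the asymptotics
of the inversion number in continuous time, by probabilistic methods. Finally,
Bousquet-M\'elou obtained the following formula, and deduced from it the
behaviour of $\II_{m,n}$ in the linear, intermediate and cubic regimes.

\begin{Theorem}[{\cite[Thm.~1]{mbm}}]\label{thm:main}
For $m\ge1$ and $0\le j,k\le m$, set
$$
\alpha_j=\frac{(2j+1)\pi}{2m+2},\qquad c_j=\cos\alpha_j,\qquad
s_j=\sin\alpha_j,\qquad x_{jk}=1-\frac4m(1-c_jc_k).
$$
Then for all $n\ge0$ (with $0^0=1$),
\begin{equation}\label{eq:main}
\II_{m,n}=\frac{m(m+1)}4-\frac1{8(m+1)^2}\sum_{j,k=0}^m
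\frac{(c_j+c_k)^2}{s_j^2s_k^2}\,x_{jk}^n .
\end{equation}
In terms of generating functions,
\begin{equation}\label{eq:gf}
\sum_{n\ge0}\II_{m,n}t^n=\frac{m(m+1)}{4(1-t)}-\frac1{8(m+1)^2}\sum_{j,k=0}^m
\frac{(c_j+c_k)^2}{s_j^2s_k^2}\,\frac1{1-tx_{jk}} .
\end{equation}
\end{Theorem}

The proof in~\cite{mbm}, which is the only one we know of in the literature,
starts from a functional equation with three unknown boundary series. It goes
through the kernel method, a residue calculation, Lagrange interpolation and
several trigonometric summations. The proof that we give in
Section~\ref{sec:proof} needs only the eigenvectors of a path and two
telescoping sums. We first make a few comments.

\medskip
\noindent{\bf The shape of the formula.}
We encode the inversion probabilities of $\pi^{(n)}$ by a square matrix $M_n$
of size $2m+1$, in such a way that $M_0$ is a checkerboard of zeroes and ones.
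This checkerboard plays two roles: it is the initial condition of a linear
recurrence, and it marks the entries of $M_n$ that must be summed to obtain
$\II_{m,n}$. Its non-zero sine coefficients are among the numbers
$(c_j+c_k)/(s_js_k)$, and the two roles explain why they are squared
in~\eqref{eq:main}. The $x_{jk}$ are the corresponding eigenvalues of the
recurrence.

\medskip
\noindent{\bf Earlier ideas.}
The heat equation (Lemma~\ref{lem:heat} below) is due to Eriksson \emph{et
al.}~\cite{ees}, and so is the reflection of their triangle into a diamond.
Eriksen's formula~\cite{eriksen}, obtained by counting walks in their model,
already displays a separation into two one-dimensional factors. We use an
antisymmetric form of the inversion probabilities, as
Sj\"ostrand~\cite{sjostrand} did for arbitrary transpositions.
Knuth~\cite{knuth} computed the spectrum of the diamond by viewing it as one
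colour class of a checkerboard, that is, as a component of a product of two
paths. The eigenvalues of the chain that occur in~\eqref{eq:main} are also
known by other means: they follow from Wilson's analysis of a walk in a
triangle~\cite{wilson}, as noted in~\cite{mbm}, and from Bacher's work on
exterior powers~\cite{bacher}.

What we add is the observation that on the \emph{whole} checkerboard, both
colours included, the initial condition has rank two. The coefficients
in~\eqref{eq:main} then come out directly in their final form, with no double
sum over a triangle to evaluate and no change of indices. We prove everything
we use.

\medskip
\noindent{\bf Alternative expressions.}
Since we determine the whole matrix $M_n$, we also obtain the probability of
each inversion. For $0\le a<b\le m$,
\begin{equation}\label{eq:prob}
\PP\big(\pi^{(n)}_a>\pi^{(n)}_b\big)=\frac12-\frac1{2(m+1)^2}\sum_{j,k=0}^m
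\frac{c_j+c_k}{s_js_k}\,\sin\big((a+b+1)\alpha_j\big)
\sin\big((b-a)\alpha_k\big)\,x_{jk}^n .
\end{equation}
The two variants of~\eqref{eq:main} used in~\cite{mbm} for asymptotic purposes
follow as well:
\begin{align}
\II_{m,n}&=\frac{m(m+1)}4-\frac1{8(m+1)^2}\sum_{j,k=0}^m
\frac{c_j+c_k}{(1-c_j)(1-c_k)}\,x_{jk}^n \label{eq:var1}\\
&=\frac1{8(m+1)^2}\sum_{j,k=0}^m
\frac{c_j+c_k}{(1-c_j)(1-c_k)}\,\big(1-x_{jk}^n\big). \label{eq:var2}
\end{align}
These three identities are derived at the end of Section~\ref{sec:proof}.

\section{The expected number of inversions}\label{sec:proof}

We first express $\II_{m,n}$ in terms of a recurrence on square matrices, and
then diagonalize this recurrence.

\subsection{A matrix recurrence}

Extend each permutation to a bi-infinite word by placing a mirror at both ends:
$$
\cdots\,\pi_1\,\pi_0\ \big|\ \pi_0\,\pi_1\cdots\pi_m\ \big|\
\pi_m\,\pi_{m-1}\cdots
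$$
Thus $\pi_a=\pi_{-1-a}=\pi_{2m+1-a}$ for all $a\in\zs$. With the convention
$\sgn 0=0$, define
$$
f_n(a,b)=\EE\,\sgn\big(\pi^{(n)}_b-\pi^{(n)}_a\big),\qquad a,b\in\zs .
$$
This function is antisymmetric, and it is invariant under both mirror
reflections, in each variable separately. A pair $0\le a<b\le m$ is an
inversion of $\pi^{(n)}$ with probability $(1-f_n(a,b))/2$, so that
\begin{equation}\label{eq:inv-f}
\II_{m,n}=\frac{m(m+1)}4-\frac12\sum_{0\le a<b\le m}f_n(a,b).
\end{equation}

\begin{Lemma}[\cite{ees}]\label{lem:heat}
For $n\ge0$ and $a,b\in\zs$,
$$
m\,f_{n+1}(a,b)=(m-4)f_n(a,b)+f_n(a-1,b)+f_n(a+1,b)+f_n(a,b-1)+f_n(a,b+1).
$$
\end{Lemma}

\begin{proof}
Both sides are invariant under the mirror reflections, so we may assume that
$0\le a,b\le m$. For any transposition $\tau$,
\begin{equation}\label{eq:split}
f_n(\tau a,\tau b)+f_n(a,b)=f_n(\tau a,b)+f_n(a,\tau b).
\end{equation}
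Indeed, this is obvious if $\tau$ fixes $a$ or $b$. Otherwise, either $a=b$ or
$\tau$ exchanges $a$ and $b$, and both sides vanish by antisymmetry.

Now sum~\eqref{eq:split} over $\tau=\tau_0,\ldots,\tau_{m-1}$. By definition of
the chain, the left-hand side gives $m f_{n+1}(a,b)+m f_n(a,b)$. On the
right-hand side,
$$
\sum_{i=0}^{m-1} f_n(\tau_ia,b)=f_n(a-1,b)+f_n(a+1,b)+(m-2)f_n(a,b),
$$
which holds even for $a=0$ and $a=m$, because $f_n(-1,b)=f_n(0,b)$ and
$f_n(m+1,b)=f_n(m,b)$. The same applies to the second variable, and the lemma
follows.
\end{proof}

We now turn the picture by $45$ degrees. Call a cell $(u,v)\in\zs^2$
\emph{black} if $u+v$ is odd, and \emph{white} otherwise. The change of
variables
$$
u=a+b+1,\qquad v=b-a
$$
maps $\zs^2$ bijectively onto the black cells. Set $M_n(u,v)=f_n(a,b)$ on black
cells and $M_n(u,v)=0$ on white cells. We also write $M_n$ for the matrix
formed by these values for $1\le u,v\le 2m+1$. For instance, when $m=2$,
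abbreviating $f_n(a,b)$ to $f_{ab}$,
$$
M_n=\begin{pmatrix}
0&f_{01}&0&f_{12}&0\\
f_{01}&0&f_{02}&0&f_{12}\\
0&f_{02}&0&f_{02}&0\\
f_{12}&0&f_{02}&0&f_{01}\\
0&f_{12}&0&f_{01}&0
\end{pmatrix}.
$$
Let $A$ be the adjacency matrix of the path with vertices $1,2,\ldots,2m+1$.
Let ${\bf e}$ and ${\bf o}$ be the indicator (column) vectors of its even and
odd vertices. For two vectors, or two matrices, we denote by
$\langle\cdot,\cdot\rangle$ the sum of the products of corresponding entries.

\begin{Proposition}\label{prop:matrix}
The matrices $M_n$ satisfy
\begin{equation}\label{eq:rec}
M_0={\bf e}\,{\bf o}^\tr+{\bf o}\,{\bf e}^\tr,\qquad
M_{n+1}=\Big(1-\frac4m\Big)M_n+\frac1m\,AM_nA,
\end{equation}
and
\begin{equation}\label{eq:inv-M}
\II_{m,n}=\frac{m(m+1)}4-\frac18\,\langle M_0,M_n\rangle .
\end{equation}
\end{Proposition}

\begin{proof}
In the new variables, the reflections $a\mapsto-1-a$ and $b\mapsto 2m+1-b$ read
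$$
(u,v)\mapsto(v,u)\qquad\text{and}\qquad(u,v)\mapsto(2m+2-v,\,2m+2-u).
$$
Hence $M_n$ is symmetric in both diagonals of the square. These diagonals are
white, and cut the square into four triangles. The black cells of the triangle
$1\le v<u<2m+2-v$ correspond exactly to the pairs $0\le a<b\le m$. Thus the
black cells of the square carry four copies of each term of the sum
in~\eqref{eq:inv-f}. When $n=0$ these terms all equal~$1$. This gives the value
of $M_0$, and then~\eqref{eq:inv-M}.

Since $f_n(a,a)=0$, the function $M_n$ vanishes on the line $v=0$. By symmetry,
it vanishes whenever $u$ or $v$ is $0$ or $2m+2$. Therefore every entry $(u,v)$
of $AM_nA$, including those on the border, is the sum of the four values
$M_n(u\pm1,v\pm1)$. The recurrence in~\eqref{eq:rec} is thus
Lemma~\ref{lem:heat} on black cells, and $0=0$ on white cells.
\end{proof}

\subsection{Solution of the recurrence}

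For $1\le p\le 2m+1$, let $\theta_p=p\pi/(2m+2)$, and let $y_p$ be the column
vector with entries $\sin(u\theta_p)$, for $1\le u\le 2m+1$. Note that
$\theta_{2j+1}=\alpha_j$. The first assertion below is classical.

\begin{Lemma}\label{lem:sine}
The vectors $y_p$ form an orthogonal basis, with $Ay_p=2\cos\theta_p\;y_p$ and
$\langle y_p,y_p\rangle=m+1$. If $p$ is even, then $y_p$ is orthogonal to
${\bf o}$ and ${\bf e}$. If $p=2j+1$, then
$$
\langle{\bf o},y_p\rangle=\frac1{s_j}\qquad\text{and}\qquad
\langle{\bf e},y_p\rangle=\frac{c_j}{s_j}.
$$
\end{Lemma}

\begin{proof}
Write $\theta=\theta_p$. The eigenvalue equation holds because
$\sin(u-1)\theta+\sin(u+1)\theta=2\cos\theta\sin u\theta$, and $\sin u\theta$
vanishes at $u=0$ and $u=2m+2$. As $A$ is symmetric and these $2m+1$
eigenvalues are distinct, the $y_p$ are orthogonal. Moreover,
$\langle y_p,y_p\rangle=\frac12\sum_{u=0}^{2m+1}(1-\cos2u\theta)=m+1$, since
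$e^{2i\theta}\ne1$ is a $(2m+2)$th root of unity.

Finally, sum the identity
$2\sin\theta\sin u\theta=\cos(u-1)\theta-\cos(u+1)\theta$ over the odd
vertices $u$, and then over the even ones. Both sums telescope, and since
$(2m+2)\theta=p\pi$,
\begin{align*}
2\sin\theta\;\langle{\bf o},y_p\rangle&=1-\cos(2m+2)\theta=1-(-1)^p,\\
2\sin\theta\;\langle{\bf e},y_p\rangle&=\cos\theta-\cos(2m+1)\theta
=\big(1-(-1)^p\big)\cos\theta. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
By Lemma~\ref{lem:sine}, the matrices $y_py_q^\tr$ form an orthogonal basis of
the space of square matrices of size $2m+1$, and each has squared norm
$(m+1)^2$. By~\eqref{eq:rec},
$$
\langle M_0,y_py_q^\tr\rangle=
\langle{\bf e},y_p\rangle\langle{\bf o},y_q\rangle+
\langle{\bf o},y_p\rangle\langle{\bf e},y_q\rangle ,
$$
which vanishes unless $p$ and $q$ are both odd. For the remaining basis
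elements $Y_{jk}=y_{2j+1}\,y_{2k+1}^\tr$, with $0\le j,k\le m$, the lemma gives
\begin{equation}\label{eq:coeff}
\langle M_0,Y_{jk}\rangle=\frac{c_j+c_k}{s_js_k}
\qquad\text{and}\qquad AY_{jk}A=4c_jc_k\,Y_{jk}.
\end{equation}
Each step of the recurrence~\eqref{eq:rec} therefore multiplies $Y_{jk}$ by
$x_{jk}$, and
\begin{equation}\label{eq:Mn}
M_n=\frac1{(m+1)^2}\sum_{j,k=0}^m\frac{c_j+c_k}{s_js_k}\;x_{jk}^n\;Y_{jk}.
\end{equation}
Substituting this in~\eqref{eq:inv-M}, and using~\eqref{eq:coeff} once more, we
obtain~\eqref{eq:main}. Multiplying by $t^n$ and summing over $n$
gives~\eqref{eq:gf}.
\end{proof}

The alternative expressions of the introduction are other readings
of~\eqref{eq:Mn}. Its entry $(a+b+1,b-a)$ gives~\eqref{eq:prob}. Since $M_n$
vanishes on white cells, we may also replace $M_0$ in~\eqref{eq:inv-M} by the
all-ones matrix $J=({\bf e}+{\bf o})({\bf e}+{\bf o})^\tr$. By
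Lemma~\ref{lem:sine},
$$
\langle J,Y_{jk}\rangle=\frac{(1+c_j)(1+c_k)}{s_js_k},
$$
and~\eqref{eq:var1} follows because $s_j^2=(1-c_j)(1+c_j)$. Subtracting from
\eqref{eq:var1} its case $n=0$, where $\II_{m,0}=0$, yields~\eqref{eq:var2}.

\section{Perspectives}

We close with two remarks on the scope of the argument.

\medskip
\noindent{\bf Changing the chain.}
Identity~\eqref{eq:split} holds for every transposition. Hence the function
$f_n$, restricted to $\{0,\ldots,m\}^2$, obeys a closed linear recurrence
whatever the distribution of the transposition applied at each step. The case
where all transpositions are equally likely is solved in~\cite{sjostrand}. What
is special to uniform adjacent transpositions is that, after unfolding, the
recurrence and the initial condition separate in the same pair of variables.

\medskip
\noindent{\bf Changing the group.}
The expected length of a product of random simple reflections in the Coxeter
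group of type $B$ is listed as an open problem in~\cite{sjostrand}, where a
reduction to a heat equation is attributed to Troili. We have not treated this
case. It would be interesting to know whether it admits a similar unfolding.

\end{document}
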